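\documentclass[a4paper,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CSP}{CSP}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sC}{\mathbb C}
\newcommand{\sD}{\mathbb D}
\newcommand{\sG}{\mathbb G}
\newcommand{\sH}{\mathbb H}
\newcommand{\sP}{\mathbb P}
\newcommand{\sT}{\mathbb T}
\newcommand{\sX}{\mathbb X}
\newcommand{\tup}{\mathbf}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[The consolations of a smooth digraph]{The consolations of a smooth digraph:\\ infinite directed graph-colouring problems without lists}
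\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunar, Kozik, Nagy and Pinsker proved that an $\omega$-categorical smooth digraph of algebraic length~1 without a pseudo-loop pp-constructs every finite structure once all unions of two orbits are added to it. They asked whether single orbits suffice. We show that no orbits are needed at all if the digraph has a least finite homomorphic image. In that case the digraph itself pp-constructs every finite structure as soon as its chromatic number is finite. The hypothesis holds for every digraph interpretable in an $\omega$-categorical Ramsey structure. It follows that every reduct of such a structure either pp-constructs every finite structure or has a 4-ary pseudo-Siggers polymorphism. For arbitrary oligomorphic groups the question remains open.
\end{abstract}

\maketitle

\section{Introduction}

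\subsection{Loops in finite digraphs}
For a relational structure $\sA$, the problem $\CSP(\sA)$ asks whether a given finite structure maps homomorphically to $\sA$. The standard source of NP-hardness for this problem is that $\sA$ \emph{pp-constructs} every finite structure~\cite{BOP}. A digraph with a loop cannot do so, and for two large classes of finite digraphs a loop is the only obstruction. These are the non-bipartite undirected graphs~\cite{HN} and, more generally, the smooth digraphs of algebraic length~1~\cite{BKN}. The second result implies that a finite structure either pp-constructs every finite structure or has a polymorphism satisfying the \emph{4-ary Siggers identity} $s(a,r,e,a)=s(r,a,r,e)$~\cite{KMM}.

\subsection{Infinite digraphs}
For an $\omega$-categorical digraph $\sG$ and an oligomorphic group $\Omega\le\Aut(\sG)$, the role of a loop is played by a \emph{pseudo-loop}, that is, a loop of the finite quotient $\sG/\Omega$. The undirected theory has been lifted to this setting by Barto and Pinsker~\cite{BP} and by Barto, Bodor, Kozik, Mottet and Pinsker~\cite{BBKMP}. The first result for general directed graphs is due to Brunar, Kozik, Nagy and Pinsker.

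\begin{theorem}[\cite{BKNP}]\label{thm:source}
Let $\sG$ be a smooth digraph of algebraic length~$1$ and let $\Omega\le\Aut(\sG)$ be oligomorphic. If $\sG/\Omega$ has no loop, then the expansion of $\sG$ by all unions of two $1$-orbits of $\Omega$ pp-constructs every finite structure.
\end{theorem}

The added relations are a serious restriction. Theorem~\ref{thm:source} yields the pseudo-version of the 4-ary Siggers identity only for structures that contain all unions of two orbits of tuples, and these have no binary injective polymorphism. The authors of~\cite{BKNP} therefore ask whether single orbits suffice. Brunar, Pinsker and Sch\"obi~\cite{BPS} have since proved a pseudo-loop lemma, and the identity, for the reducts of two particular structures: the rational order and the generic leaf structure of phylogeny problems.

\subsection{Finite factors \& our contributions}
We use the following notion of Guzm\'an-Pro~\cite{GP}. A finite digraph $\sC$ is a \emph{minimal finite factor} of $\sG$ if $\sG$ and $\sC$ map homomorphically to the same finite digraphs. In that case $\sG$ maps to $\sC$, and $\sC$ is loopless precisely if $\sG$ has finite chromatic number. If $\sG$ has algebraic length~1, then so does $\sC$.

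\begin{theorem}\label{thm:main}
Let $\sG$ be an $\omega$-categorical smooth digraph with a minimal finite factor $\sC$ of algebraic length~$1$. Then one of the following holds:
\begin{enumerate}
\item $\sC$ has a loop;
\item $\sG$ pp-constructs every finite structure, and hence $\CSP(\sG)$ is NP-hard.
\end{enumerate}
\end{theorem}

The second item concerns $\sG$ itself, with no orbits and no parameters added. A finite digraph is its own minimal finite factor, so the theorem contains that of~\cite{BKN}.

Guzm\'an-Pro~\cite{GP} discusses whether every non-bipartite graph of finite chromatic number has an NP-hard CSP, and proves this when the CSP lies in the logic GMSNP. For graphs containing a triangle, NP-hardness follows from the recent work of Fei, Minzer and Wang~\cite{FMW}. That route does not provide a pp-construction, which is what one needs in order to derive identities.

Minimal finite factors are supplied by Ramsey theory. Call a permutation group a \emph{Ramsey group} if it is oligomorphic and extremely amenable. By~\cite{KPT}, the automorphism group of an $\omega$-categorical homogeneous ordered Ramsey structure is a Ramsey group.

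\begin{corollary}\label{cor:loop}
Let $\sG$ be a smooth digraph, and let $\Omega\le\Aut(\sG)$ contain a Ramsey group $\Delta$. Suppose that $\sG$, or merely $\sG/\Delta$, has algebraic length~$1$. Then $\sG/\Omega$ has a loop, or $\sG$ pp-constructs every finite structure.
\end{corollary}

For such groups this answers the question of~\cite{BKNP} in a stronger form than was asked. The algebraic consequence likewise needs no expansion.

\begin{corollary}\label{cor:siggers}
Let $\sA$ be a structure such that $\Aut(\sA)$ contains a Ramsey group, and suppose that $\sA$ does not pp-construct every finite structure. Let $\sD$ be a finite smooth digraph of algebraic length~$1$ with edges $(i_1,j_1),\dots,(i_m,j_m)$. Then $\sA$ has an $m$-ary polymorphism $s$ and unary polymorphisms $u,v$ such that
\[
us(x_{i_1},\dots,x_{i_m})=vs(x_{j_1},\dots,x_{j_m})
\]
for all values of the variables. In particular, $\sA$ has polymorphisms satisfying $us(a,r,e,a)=vs(r,a,r,e)$.
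\end{corollary}

This covers the reducts of the rational order and of the leaf structure, which is the case proved in~\cite{BPS}. It covers every other reduct of a finitely bounded homogeneous Ramsey structure in the same way, whether or not the complexity of its CSP has been classified.

Suppose that $\sA$ is in addition a model-complete core of less than doubly exponential orbit growth. By~\cite{BKOPP}, it has a 6-ary pseudo-Siggers polymorphism if and only if it does not pp-construct every finite structure. The 4-ary identity always implies the 6-ary one, because its digraph is a subgraph of $K_3$. So for such $\sA$ the two identities are equivalent.

\subsection{Outlook: what is still missing}
The statement one would like is that $\sG$ together with the $1$-orbits pp-constructs every finite structure for \emph{every} oligomorphic $\Omega$ such that $\sG/\Omega$ is loopless. We do not prove this. Some oligomorphic groups contain no Ramsey group~\cite{EHN}, so Corollary~\ref{cor:loop} and Theorem~\ref{thm:source} are formally incomparable. Within the scope of the Bodirsky--Pinsker conjecture, the gap would disappear if every structure homogeneous in a finite language had an $\omega$-categorical Ramsey expansion; see the question raised in~\cite{BPT}. We also leave open whether it suffices in Corollary~\ref{cor:loop} that $\sG/\Omega$ has algebraic length~1.

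\subsection{How to read the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lift} derives the corollaries and outlines the main proof. Sections~\ref{sec:sim} and~\ref{sec:loose} develop the combinatorics of the finite factor, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and polymorphisms}
We write $[n]=\{1,\dots,n\}$. Structures are countable, except for an ultrapower in Section~\ref{sec:main}. A \emph{polymorphism} of $\sA$ is a homomorphism $t\colon\sA^n\to\sA$. It is \emph{idempotent} if $t(x,\dots,x)=x$ for all $x$. For an $n$-ary function $t$ we write $t^{(i)}(x,\tup y)$ for its value when $x$ is put in position $i$ and the $(n-1)$-tuple $\tup y$ fills the other positions. For $\pi\colon[n]\to[m]$, the \emph{minor} $t^\pi$ is given by $t^\pi(x_1,\dots,x_m)=t(x_{\pi(1)},\dots,x_{\pi(n)})$. A finite structure is a \emph{core} if all its endomorphisms are automorphisms.

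A structure $\sA$ \emph{pp-constructs} every structure that is homomorphically equivalent to a structure on some $A^k$ whose relations are primitively positively definable in $\sA$. This relation between structures is transitive~\cite{BOP}. If $\sA$ is $\omega$-categorical, then a relation preserved by all polymorphisms of $\sA$ is primitively positively definable~\cite{BN}. We use the following special case of~\cite[Theorem~1.8]{BOP}.

\begin{theorem}[\cite{BOP}]\label{thm:bop}
Let $\sA$ be $\omega$-categorical. Suppose that to every $n$-ary polymorphism $g$ of $\sA$, for every $n$, an index $\iota(g)\in[n]$ is assigned such that
\begin{enumerate}
\item $\iota(g^\pi)=\pi(\iota(g))$ for all minors $g^\pi$;
\item for every $n$ there is a finite $F\subseteq A$ such that, for $n$-ary $g$, the index $\iota(g)$ depends only on the restriction of $g$ to $F^n$.
\end{enumerate}
Then $\sA$ pp-constructs every finite structure.
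\end{theorem}

\subsection{Permutation groups}
A permutation group is \emph{oligomorphic} if it has finitely many orbits on $k$-tuples for each $k$, and $\sA$ is \emph{$\omega$-categorical} if $\Aut(\sA)$ is oligomorphic. The vertices of $\sG/\Omega$ are the $1$-orbits of $\Omega$, and its edges are the images of the edges of $\sG$.

Permutation groups carry the topology of pointwise convergence. A group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. This property passes to continuous homomorphic images. Hence a Ramsey group on $A$ induces a Ramsey group on every invariant subset of $A^k$, and on the quotient of such a set by an invariant equivalence.

\subsection{Digraphs and walks}
The edge relation of a digraph is written $E$ or $\to$. Composition of binary relations is written $+$, and $E^k$ is the $k$-fold composition of $E$. We write $V+E$ and $V-E$ for the sets of out-neighbours and in-neighbours of a set $V$. Products of digraphs are categorical, and the empty product is a single loop.

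A non-empty digraph is \emph{smooth} if each vertex has an in-neighbour and an out-neighbour. We call a set of vertices smooth if it induces a smooth digraph. The \emph{smooth part} of a set $V$ consists of the vertices that lie on a two-way infinite directed walk inside $V$.

A \emph{walk} may use edges in either direction. Its \emph{shape} is the sequence of these directions, and its \emph{algebraic length} is the number of forward steps minus the number of backward steps. A digraph has \emph{algebraic length~$1$} if it has a closed walk of algebraic length~1. A weakly connected digraph without such a walk maps homomorphically to a directed cycle of length at least~2.

We call a smooth digraph \emph{linked} if any two vertices are joined by a walk of algebraic length~$0$. Equivalently, it is weakly connected and has algebraic length~1. Moving back and forth along a two-way infinite directed walk shows the following.

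\begin{lemma}\label{lem:wait}
In a smooth digraph, every vertex is the start and end of a closed walk of any given shape of algebraic length~$0$. Consequently, finite products of linked digraphs are linked.
\end{lemma}

The second statement follows by moving one coordinate at a time. For a smooth digraph, let $\beta_k$ be the transitive closure of $E^k+(E^k)^{-1}$, so that $\beta_0$ is equality. If the digraph is finite and linked, then $\beta_k$ is the full relation for some $k$~\cite[Claim~3.8]{BK}.

A homomorphism $p\colon\sX\to\sT$ is a \emph{cover} if, for every vertex $x$, each out-neighbour of $p(x)$ is the image of an out-neighbour of $x$, and likewise for in-neighbours.

\section{From the Finite to the Infinite}\label{sec:lift}

\subsection{Pseudo-loops and polymorphisms}

\begin{proof}[Proof of Corollary~\ref{cor:loop} from Theorem~\ref{thm:main}]
Suppose that $\sG$ maps to a finite digraph $\sD$. The homomorphisms $\sG\to\sD$ form a non-empty compact space, on which $\Delta$ acts continuously. A fixed point is constant on $\Delta$-orbits, so it induces a homomorphism $\sG/\Delta\to\sD$. Thus $\sG/\Delta$ is a minimal finite factor of $\sG$. A loop of $\sG/\Delta$ yields a loop of $\sG/\Omega$, and so Theorem~\ref{thm:main} gives the claim.
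\end{proof}

The passage from pseudo-loops to identities is standard~\cite{BP,BKNP}.

\begin{proof}[Proof of Corollary~\ref{cor:siggers}]
Let $A_0\subseteq A$ be finite, and let $I$ be the set of maps from $D$ to $A_0$. For $d\in D$ let $\tup a_d\in A^I$ be the evaluation at $d$. Let $E$ consist of the pairs
\[
\bigl(s(\tup a_{i_1},\dots,\tup a_{i_m}),\ s(\tup a_{j_1},\dots,\tup a_{j_m})\bigr),
\]
where $s$ ranges over the $m$-ary polymorphisms of $\sA$. This relation is preserved by all polymorphisms, so it is primitively positively definable. As $\sD$ is smooth, both projections of $E$ equal the closure $G$ of $\{\tup a_d\mid d\in D\}$ under polymorphisms. So $\sG=(G;E)$ is smooth and is pp-constructed by $\sA$. It has algebraic length~1 because $\sD$ maps to it.

Apply Corollary~\ref{cor:loop} to the group induced by $\Aut(\sA)$ on $G$. We obtain a polymorphism $s$ and $\alpha\in\Aut(\sA)$ such that $\alpha s(x_{i_1},\dots,x_{i_m})=s(x_{j_1},\dots,x_{j_m})$ for all values in $A_0$.

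Take such $s_k,\alpha_k$ along an increasing sequence of finite sets exhausting $A$. By oligomorphicity and K\H{o}nig's lemma, after passing to a subsequence there are automorphisms $\gamma_k$ such that $\gamma_ks_k$ converges pointwise to some $s$. After passing to a further subsequence, there are automorphisms $\delta_k$ such that $\delta_k\alpha_k\gamma_k^{-1}$ and $\delta_k\gamma_k^{-1}$ converge to some $u$ and $v$. These limits are polymorphisms and satisfy the identity.

For the last statement, let $\sD$ have the edges $(a,r),(r,a),(e,r),(a,e)$.
\end{proof}

\subsection{Earlier methods and the structure of the proof}
Let $\sT$ be the finite factor. A Ramsey argument shows that every polymorphism of $\sG$, restricted to suitable trees, behaves like a polymorphism of $\sT$. This is canonisation in the sense of~\cite{BPT}. By~\cite{BKN}, the polymorphisms of $\sT$ satisfy no non-trivial identities. This alone proves nothing about $\sG$, because one polymorphism may behave like different projections on different trees, as the minimum operation on the rationals does. Comparing such behaviours is a recurring difficulty; see for instance~\cite{BM}.

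We therefore look for a witness of hardness that cannot change along a walk. The witness is a quasi-order $\preceq$ on $\sT$ with no edge inside a class, such that every idempotent polymorphism $t$ of $\sT$ satisfies $x_i\preceq t(x_1,\dots,x_n)$ for some $i$. Theorem~\ref{thm:order} provides such an order. Lemma~\ref{lem:steer} shows that the inequality survives when the other arguments move freely through the infinite digraph. This determines the index required in Theorem~\ref{thm:bop}.

Several ideas are borrowed. Edges from $x_i$ to $t(x_1,\dots,x_n)$ are the hypothesis of Ol\v{s}\'ak's local loop lemma~\cite{Ol}. Proposition~\ref{prop:loose} extends his approach, for finite digraphs, from the strongly connected case to the smooth case, with a different proof. Sections~\ref{sec:full} and~\ref{sec:proper} adapt the arguments of Barto and Kozik~\cite{BK} with transitive operations and absorption, and use central relations as Zhuk does~\cite{Zh}. Walks in digraphs of unary polynomials were studied by Gyenizse, Mar\'oti and Z\'adori~\cite{GMZ}.

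\section{Simulation Orders}\label{sec:sim}

In this section $\sT$ is a finite smooth digraph.

\begin{definition}
A relation $W\subseteq T^2$ is a \emph{simulation} if, whenever $(a,b)\in W$ and $a\to a'$, there is $b'$ with $b\to b'$ and $(a',b')\in W$, and the same holds with both edges reversed. A \emph{simulation order} is a reflexive and transitive simulation $\preceq$. Its \emph{classes} are those of the equivalence ${\preceq}\cap{\succeq}$. A class is \emph{final} if it is upward closed. A \emph{pseudo-loop} of $\preceq$ is an edge inside a class.
\end{definition}

Unions and compositions of simulations are simulations. So the reflexive transitive closure $\gen W$ of a simulation $W$ is a simulation order.

\begin{lemma}\label{lem:basic}
Let $\preceq$ be a simulation order on $\sT$.
\begin{enumerate}
\item If $a\preceq b$, and $a\to b$ or $b\to a$, then $\preceq$ has a pseudo-loop in a class lying weakly above $b$.
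\item If $\preceq$ has no pseudo-loop, then it has at least two final classes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), say $a\to b$, and put $a_0=a$ and $a_1=b$. If $a_j\preceq a_{j+1}$ and $a_j\to a_{j+1}$, then the simulation property gives $a_{j+2}$ with $a_{j+1}\to a_{j+2}$ and $a_{j+1}\preceq a_{j+2}$. As $T$ is finite, this increasing sequence eventually stays in one class. The case $b\to a$ is symmetric.

For (2), suppose that there is only one final class, and let $b$ belong to it. Every vertex is below $b$, including the in-neighbours of $b$. Now (1) gives a pseudo-loop.
\end{proof}

The next lemma is the link between the finite and the infinite. The digraphs $\sX$ and $\sP$ in it may have any cardinality.

\begin{lemma}[Steering]\label{lem:steer}
Let $p\colon\sX\to\sT$ be a cover, let $\sP$ be smooth and weakly connected, and let $\Phi\colon\sX\times\sP\to\sT$ be a homomorphism. Let $W$ be a simulation on $\sT$, possibly empty. For $Y\subseteq P$ put
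\[
W_Y:=W\cup\{(p(x),\Phi(x,y))\mid x\in X,\ y\in Y\}.
\]
If $Y$ is smooth, then $W_Y$ is a simulation. If moreover $\gen{W_P}$ has a pseudo-loop, then so does $\gen{W_Y}$.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $p(x)\to a'$. Choose an out-neighbour $x'$ of $x$ with $p(x')=a'$, and an out-neighbour $y'\in Y$ of $y$. Then $\Phi(x,y)\to\Phi(x',y')$. The same argument works for in-neighbours, so $W_Y$ is a simulation.

Let $Y^-$ be the set of vertices from which $Y$ can be reached by a directed walk, and let $Y^+$ be the set of vertices that can be reached from $Y$. Both sets contain $Y$ and are smooth. The chain $Y\subseteq Y^-\subseteq (Y^-)^+\subseteq\cdots$ exhausts $P$. Since $T$ is finite, $W_P=W_Z$ for some member $Z$ of this chain. The statement is invariant under reversing all edges. It therefore suffices to show, for smooth $Y$, that a pseudo-loop of $\gen{W_{Y^-}}$ gives a pseudo-loop of $\gen{W_Y}$.

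A pseudo-loop of $\gen{W_{Y^-}}$ provides a sequence $a_0,\dots,a_m$ with $a_0\to a_m$ in which each pair $(a_j,a_{j+1})$ either lies in $W$ or equals $(p(x_j),\Phi(x_j,y_j))$ with $y_j\in Y^-$. For each such $y_j$ choose an out-neighbour $y_j'\in Y^-$ as follows. If $y_j\in Y$, take $y_j'\in Y$. Otherwise take the next vertex on a shortest directed walk to $Y$.

We now define out-neighbours $a_j'$ of $a_j$, beginning with $a_0':=a_m$. If $(a_j,a_{j+1})\in W$, choose $a_{j+1}'$ with $a_{j+1}\to a_{j+1}'$ and $(a_j',a_{j+1}')\in W$. Otherwise choose an out-neighbour $x_j'$ of $x_j$ with $p(x_j')=a_j'$, and put $a_{j+1}':=\Phi(x_j',y_j')$. Then $a_0'=a_m\to a_m'$. So $a_0',\dots,a_m'$ is a sequence of the same kind, with parameters $y_j'$.

After finitely many repetitions all parameters lie in $Y$. Lemma~\ref{lem:basic}(1) then gives a pseudo-loop of $\gen{W_Y}$.
\end{proof}

\section{Loose Polymorphisms}\label{sec:loose}

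Let $t$ be an $n$-ary idempotent polymorphism of a finite smooth digraph $\sT$. For $i\in[n]$, the relation
\[
W_i(t):=\{(x,t^{(i)}(x,\tup y))\mid x\in T,\ \tup y\in T^{n-1}\}
\]
is a reflexive simulation. We call $t$ \emph{loose} if $\gen{W_i(t)}$ has a pseudo-loop for every $i$. We call it \emph{transitive} if $W_i(t)=T^2$ for every $i$.

For an $m$-ary idempotent polymorphism $s$, let
\[
(s*t)(x_{11},\dots,x_{mn}):=s\bigl(t(x_{11},\dots,x_{1n}),\dots,t(x_{m1},\dots,x_{mn})\bigr).
\]
By idempotency,
\begin{equation}\label{eq:star}
W_{(j,i)}(s*t)=W_i(t)+W_j(s)\supseteq W_i(t)\cup W_j(s).
\end{equation}

\begin{proposition}\label{prop:loose}
A finite linked digraph with a loose idempotent polymorphism has a loop.
\end{proposition}

Until the end of Section~\ref{sec:proper}, let $\sT$ be a counterexample with as few vertices as possible. Then $|T|>1$, and
\begin{equation}\label{eq:min}
\text{no proper subset of $T$ induces a linked digraph with a loose idempotent polymorphism.}
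\end{equation}

\subsection{A transitive polymorphism}

\begin{lemma}\label{lem:trans}
$\sT$ has a transitive idempotent polymorphism.
\end{lemma}

\begin{proof}
Let $t$ be loose and $n$-ary. Fix $i\in[n]$, and write $\preceq$ for $\gen{W_i(t)}$. Let $Q$ be maximal among the classes that contain an edge. We will show that $Q=T$. By Lemma~\ref{lem:basic}(1) and the choice of $Q$,
\begin{equation}\label{eq:stay}
\text{if $a\in Q$, $a\preceq b$, and $a\to b$ or $b\to a$, then $b\in Q$.}
\end{equation}

\emph{$Q$ is smooth.} Let $a_0\to b_0$ be an edge in $Q$, and let $a\in Q$. Since $a_0\preceq a$, there is $b$ with $a\to b$ and $b_0\preceq b$. Then $a\preceq b$, so $b\in Q$ by~\eqref{eq:stay}. An in-neighbour of $a$ in $Q$ is found symmetrically.

\emph{$Q$ is final.} Define idempotent polymorphisms by $\tau_0(x):=x$ and
\[
\tau_{m+1}(x,\tup y,\tup z):=t^{(i)}(\tau_m(x,\tup y),\tup z).
\]
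Then $a\preceq b$ if and only if $b=\tau_m(a,\tup y)$ for some $m$ and $\tup y$.

Suppose that $Q$ is not final. Then each element of $Q$ can be sent outside $Q$ by one of the maps $\tau_m(\cdot,\tup y)$. An element that has left $Q$ in this way cannot be sent back by such a map. Composing these maps, we remove the elements of $Q$ one after another, and find $m$ such that
\[
Y:=\{\tup y\in T^{m(n-1)}\mid \tau_m(a,\tup y)\in Q\text{ for some }a\in Q\}
\]
is a proper subset of $T^{m(n-1)}$. It is non-empty by idempotency.

Let $\tup y\in Y$, say $b:=\tau_m(a,\tup y)\in Q$ with $a\in Q$, and let $\tup y\to\tup y'$. Take $a'\in Q$ with $a\to a'$, and put $b':=\tau_m(a',\tup y')$. Then $b\to b'$ and $b\preceq a'\preceq b'$. So $b'\in Q$ by~\eqref{eq:stay}, and $\tup y'\in Y$. Symmetrically, $Y$ is closed under in-neighbours. This contradicts the weak connectivity of $\sT^{m(n-1)}$.

Thus $t(x_1,\dots,x_n)\in Q$ whenever $x_i\in Q$. In particular, $t$ restricts to $Q$.

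\emph{$Q$ is linked.} Let $a,b\in Q$, say $b=\tau_m(a,\tup y)$. Take a walk of algebraic length~$0$ from $(a,\dots,a)$ to $\tup y$ in $\sT^{m(n-1)}$. Take a closed walk of the same shape at $a$ inside $Q$, using Lemma~\ref{lem:wait}. Applying $\tau_m$ to these walks gives a walk of that shape from $a$ to $b$. It stays in $Q$ because $Q$ is final.

\emph{$t|_Q$ is loose.} We use Lemma~\ref{lem:steer} with $p$ the identity, $W=\emptyset$, $P=T^{n-1}$ and $Y=Q^{n-1}$.

For the coordinate $i$, apply it in the digraph induced on $Q$, to the map $t^{(i)}\colon Q\times T^{n-1}\to Q$. Here $\gen{W_P}=Q^2$ has a pseudo-loop, and $W_Y=W_i(t|_Q)$.

For a coordinate $j\ne i$, apply it in $\sT$ to $t^{(j)}$. We obtain a pseudo-loop $a\to b$ of $\gen{W_Y}$, and $a\neq b$ since $\sT$ is loopless. So there is a closed chain of pairs from $W_Y$ through $a$ and $b$. The second entry of every pair in $W_Y$ is a value of $t$ whose $i$-th argument lies in $Q$. Hence the whole chain lies in $Q$, and $\gen{W_j(t|_Q)}$ has a pseudo-loop.

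By~\eqref{eq:min} we conclude that $Q=T$. So $\gen{W_i(t)}=T^2$ for every $i$, and the $|T|$-fold composition of $W_i(t)$ is already $T^2$. Consider $t*\cdots*t$ with $n|T|$ factors. Its coordinates are words of length $n|T|$ over $[n]$, and in each word some letter occurs at least $|T|$ times. By~\eqref{eq:star}, this polymorphism is transitive.
\end{proof}

From now on $t$ is a transitive idempotent polymorphism of $\sT$, of arity $n\ge2$. Let $k\ge1$ be least such that $\beta_k=T^2$. We obtain a contradiction both when $E^k$ is full and when it is not.

\subsection{The full case}\label{sec:full}
Assume that $E^k=T^2$. Then $k\ge2$, as $\sT$ has no loop. Let $V\subsetneq T$ be a class of $\beta_{k-1}$. The relation $\beta_{k-1}$ is preserved by $t$, so $V$ is closed under $t$ by idempotency. The smooth part $S$ of $V$ is then closed under $t$ as well.

Every vertex $x$ has an out-neighbour in $V$. Indeed, pick $z$ at the end of a directed walk of length $k-1$ starting in $V$. The second vertex of a directed walk of length $k$ from $x$ to $z$ lies in $V$. Hence $V$ contains a directed cycle, and $S\ne\emptyset$. Moreover,
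\begin{equation}\label{eq:enter}
\text{if $x_0\to x_1\to\dots\to x_k$ and $x_k\in S$, then $x_1,\dots,x_k\in V$.}
\end{equation}
To see this, take a two-way infinite directed walk $(z_j)$ in $V$ with $z_k=x_k$. For $1\le j\le k$, both $x_j$ and $z_j$ reach $z_{j+k-1}$ in $k-1$ steps, so they are $\beta_{k-1}$-equivalent.

If also $x_0\in S$, then the walk in~\eqref{eq:enter} lies in $S$. So any two vertices of $S$ are joined by a directed walk of length $k$ inside $S$, and $S$ is linked.

We claim that $t|_S$ is loose. Fix $i$ and an edge $a_0\to a_1$ in $S$. By transitivity, $a_1=t^{(i)}(a_0,\tup y_0)$ for some $\tup y_0$. By~\eqref{eq:enter} there is an infinite directed walk $\tup y_0\to\tup y_1\to\cdots$ with $\tup y_j\in V^{n-1}$ for $j\ge1$ and $\tup y_j\in S^{n-1}$ for $j\ge k$. Put $a_{j+1}:=t^{(i)}(a_j,\tup y_j)$. By induction, $a_j\to a_{j+1}$ and $a_j\in V$ for all $j$. Since $a_0\in S$, all $a_j$ lie in $S$. Hence the edge $a_k\to a_{k+1}$ belongs to $W_i(t|_S)$, and Lemma~\ref{lem:basic}(1) gives a pseudo-loop. This proves the claim, which contradicts~\eqref{eq:min}.

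\subsection{The proper case}\label{sec:proper}
Assume that $E^k\ne T^2$. Call $B\subseteq T$ \emph{absorbing} if $t(x_1,\dots,x_n)\in B$ whenever at most one $x_i$ lies outside $B$.

\emph{A central relation.} Let $\rho:=E^k+(E^k)^{-1}$, a reflexive symmetric relation whose transitive closure is full. Put $R_1:=E^k$ if $\rho=T^2$. Otherwise let $R_1$ be the last power of $\rho$ that differs from $T^2$. In both cases $R_1\ne T^2$ is preserved by $t$, both its projections equal $T$, and any two vertices have a common $R_1$-successor.

We construct a relation $R$, preserved by $t$, such that every vertex has an $R$-successor and
\[
Z:=\{z\mid \{z\}\times T\subseteq R\}
\]
is neither empty nor all of $T$. If all vertices together have a common $R_1$-successor, take $R:=R_1^{-1}$. Otherwise let $\{b_1,\dots,b_h\}$ be a smallest set without a common $R_1$-successor, so that $h\ge3$. Let $R$ consist of the pairs $(x,y)$ such that $x,y,b_3,\dots,b_h$ have a common $R_1$-successor. This relation is symmetric, and it is preserved by $t$ by idempotency. Furthermore $b_3\in Z$ and $b_1\notin Z$, as required.

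\emph{A smooth absorbing set.} The set $Z$ is absorbing. Indeed, let $x\in T$ and $\tup z\in Z^{n-1}$, and let $b$ be an $R$-successor of $x$. Then $t^{(i)}(x,\tup z)$ is $R$-related to $t^{(i)}(b,\tup y)$ for every $\tup y$. By transitivity, these values exhaust $T$.

If $V$ is absorbing, then so are $V+E$, $V-E$ and the smooth part of $V$, because $\sT$ is smooth. Since $\beta_k$ is full, some sequence of the operations $+E$ and $-E$ turns $Z$ into $T$. Hence there is a non-empty absorbing set $V\subsetneq T$ with $V+E=T$ or $V-E=T$. It contains a directed cycle. So its smooth part $B$ is a smooth absorbing proper subset of $T$.

\emph{$B$ is linked.} Let $b,b'\in B$, and take a walk of algebraic length~$0$ from $b$ to $b'$ in $\sT$. Starting from $(b,\dots,b)$, move the coordinates to $b'$ one at a time along this walk. Meanwhile let the other coordinates follow closed walks of the same shape inside $B$. Applying $t$ gives a walk of algebraic length~$0$ from $b$ to $b'$, which lies in $B$ by absorption.

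\emph{$(t*t)|_B$ is loose.} Fix a coordinate $(j,i)$ of $t*t$. Let $P:=T^{n-1}\times B^{n-1}$, which induces a linked digraph. For $x\in B$ and $(\tup y,\tup z)\in P$ put
\[
\Phi(x,\tup y,\tup z):=t^{(j)}\bigl(t^{(i)}(x,\tup y),\tup z\bigr).
\]
This value lies in $B$ by absorption. We apply Lemma~\ref{lem:steer} in the digraph induced on $B$, with $p$ the identity and $W=\emptyset$.

Given an edge $a\to b$ in $B$, choose $\tup y$ with $t^{(i)}(a,\tup y)=b$, and put $\tup z=(b,\dots,b)$. This shows that $(a,b)\in W_P$. By Lemma~\ref{lem:basic}(1), $\gen{W_P}$ has a pseudo-loop. Hence so does $\gen{W_Y}$ for $Y=B^{n-1}\times B^{n-1}$. By~\eqref{eq:star}, $W_Y=W_{(j,i)}((t*t)|_B)$.

This again contradicts~\eqref{eq:min}, and Proposition~\ref{prop:loose} is proved.\qed

\subsection{One order for all polymorphisms}

\begin{theorem}\label{thm:order}
Let $\sT$ be a finite linked digraph without loops. Among the inclusion-maximal simulation orders on $\sT$ without pseudo-loops there is one, $\preceq$, with the following property. For every idempotent polymorphism $t$ of $\sT$ there is a coordinate $i$ such that $x_i\preceq t(x_1,\dots,x_n)$ for all $x_1,\dots,x_n\in T$.
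\end{theorem}

\begin{proof}
Equality is a simulation order without pseudo-loops, so there are maximal ones. List them as $\preceq_1,\dots,\preceq_m$. Suppose that each $\preceq_r$ fails for some idempotent polymorphism $t_r$, and put $t:=t_1*\cdots*t_m$. By Proposition~\ref{prop:loose}, $t$ has a coordinate $\tup i=(i_1,\dots,i_m)$ such that $\gen{W_{\tup i}(t)}$ has no pseudo-loop. This order is contained in some $\preceq_r$. By~\eqref{eq:star} it contains $W_{i_r}(t_r)$, contrary to the choice of $t_r$.
\end{proof}

\section{The Main Proof}\label{sec:main}

\subsection{Canonising on trees}
By a \emph{tree} we mean an orientation of an undirected tree. The following lemma is the Ramsey-type statement that a minimal finite factor provides.

\begin{lemma}\label{lem:trees}
Let $\sT$ be a minimal finite factor of $\sH$. Let $p\colon\sB\to\sT$ be a homomorphism from a finite tree, let $n\ge1$, and let $Z$ be a non-empty finite set. Then there is a finite $F\subseteq H$ with the following property. For every $\chi\colon F^n\to Z$ there are homomorphisms $e_1,\dots,e_n\colon\sB\to\sH$ with images in $F$ and a map $t\colon T^n\to Z$ such that
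\[
\chi(e_1(x_1),\dots,e_n(x_n))=t(p(x_1),\dots,p(x_n))\quad\text{for all }x_1,\dots,x_n\in B.
\]
\end{lemma}

\begin{proof}
Let $n=1$, and suppose first that $\chi$ is defined on all of $H$. Put $\chi_0:=\chi$ and
\[
\chi_{j+1}(u):=\bigl(\chi_j(u),\ \{\chi_j(u')\mid u\to u'\},\ \{\chi_j(u')\mid u'\to u\}\bigr).
\]
Each $\chi_j$ takes finitely many values. Let $d:=|B|$, and let $\sD$ be the image of $\sH$ under $\chi_d$, whose edges are the images of edges. There is a homomorphism $s\colon\sT\to\sD$. For $j\le d$, the value $s(v)$ of $\chi_d$ determines a value $s_j(v)$ of $\chi_j$.

Choose a root of $\sB$. We define $e$ from the root outwards, so that $\chi_{d-j}(e(x))=s_{d-j}(p(x))$ whenever $x$ has depth $j$. This is possible at the root. Let $x'$ be a child of a vertex $x$ of depth $j$, say with $x\to x'$. There is an edge $u\to u'$ in $\sH$ with $\chi_d(u)=s(p(x))$ and $\chi_d(u')=s(p(x'))$. As $\chi_{d-j}(e(x))=\chi_{d-j}(u)$, the vertex $e(x)$ has an out-neighbour with the same $\chi_{d-j-1}$-value as $u'$. Take it as $e(x')$. The case $x'\to x$ is symmetric. In the end $\chi\circ e=s_0\circ p$.

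The same $e$ works for every colouring that agrees with $\chi$ on $e(B)$. By compactness of $Z^H$, finitely many homomorphisms $e$ serve all colourings. Let $F$ be the union of their images.

Now let $n>1$. Take $F'$ for the arity $n-1$ and the colour set $Z^T$. Take $F''$ for the arity~$1$ with the maps $(F')^{n-1}\to Z$ as colours, and put $F:=F'\cup F''$. Given $\chi$, the choice of $F''$ yields $e_n$ such that $\chi(\tup u,e_n(x))$ depends only on $\tup u\in(F')^{n-1}$ and on $p(x)$. This assigns to each $\tup u$ a map $T\to Z$, which we define arbitrarily outside $p(B)$. The choice of $F'$ now yields $e_1,\dots,e_{n-1}$.
\end{proof}

\subsection{Decisive coordinates}
Let $f\colon H^n\to T$ and $K\subseteq T$. We say that $a\in H$ \emph{forces $K$ in coordinate $i$} if $f^{(i)}(a,\tup y)\in K$ for all $\tup y\in H^{n-1}$.

\begin{proposition}\label{prop:force}
Let $\sH$ be a smooth digraph in which, for some $L$, any two vertices are joined by a walk of algebraic length~$0$ with at most $L$ steps. Let $\sT$ be a loopless core that is a minimal finite factor of $\sH$. Then there are disjoint sets $K,K'\subseteq T$, and for each $n$ a finite $F\subseteq H$, with the following property. For every homomorphism $f\colon\sH^n\to\sT$ there are a coordinate $i$ and $a,a'\in F$ such that $a$ forces $K$ and $a'$ forces $K'$ in coordinate $i$.
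\end{proposition}

\begin{proof}
The digraph $\sT$ maps to the image of any homomorphism $\sH\to\sT$. Since $\sT$ is a core, this image is all of $\sT$. So $\sT$ is linked. Take $\preceq$ from Theorem~\ref{thm:order}, and let $K,K'$ be two distinct final classes, which exist by Lemma~\ref{lem:basic}(2).

Let $\sX$ be the tree whose vertices are the finite walks in $\sT$ starting at a fixed vertex. Each walk is joined to its one-step extensions by edges oriented like the added step. The endpoint map $p\colon\sX\to\sT$ is a cover, and it is surjective on vertices and on edges. In particular $\sX$ is smooth. Let $\sB_k$ be the finite subtree of walks with at most $k$ steps.

Fix $n$. Let $F_k$ be the set provided by Lemma~\ref{lem:trees} for $\sB_k$, $n$ and $Z=T$. We claim that some $F_k$ has the required property. Suppose not, and let $f_k$ witness the failure of $F_k$. Let $e^k_1,\dots,e^k_n$ and $t_k$ be given by Lemma~\ref{lem:trees} for the restriction of $f_k$ to $F_k^n$.

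Let $\mathcal U$ be a non-principal ultrafilter on $\mathbb N$, and let $\sH^*$ be the ultrapower of $\sH$ by $\mathcal U$. Because of the bound $L$, the digraph $\sH^*$ is linked. Limits along $\mathcal U$ give a homomorphism $f\colon(\sH^*)^n\to\sT$, homomorphisms $e_1,\dots,e_n\colon\sX\to\sH^*$ and a map $t\colon T^n\to T$ such that
\[
f(e_1(x_1),\dots,e_n(x_n))=t(p(x_1),\dots,p(x_n))\quad\text{for all }x_1,\dots,x_n\in X.
\]
Since $p$ is surjective on edges, $t$ is a polymorphism of $\sT$. Since $\sT$ is a core, $\theta(v):=t(v,\dots,v)$ is an automorphism. So $t(\theta^{-1}(v_1),\dots,\theta^{-1}(v_n))$ is an idempotent polymorphism. By the choice of $\preceq$, there is $i$ such that
\[
\theta(v_i)\preceq t(v_1,\dots,v_n)\quad\text{for all }v_1,\dots,v_n\in T.
\]

We apply Lemma~\ref{lem:steer} with the cover $\theta\circ p$, the simulation $W={\preceq}$, and
\[
\sP=(\sH^*)^{n-1},\qquad \Phi(x,\tup y)=f^{(i)}(e_i(x),\tup y),\qquad Y=\prod_{j\ne i}e_j(X).
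\]
The digraph $\sP$ is linked, and the set $Y$ is smooth. The two preceding formulae for $t$ show that $W_Y={\preceq}$, which has no pseudo-loop. Hence the simulation order $\gen{W_P}$ has no pseudo-loop either. By maximality it equals $\preceq$. This means that
\[
\theta(p(x))\preceq f^{(i)}(e_i(x),\tup y)\quad\text{for all $x\in X$ and all }\tup y\in(H^*)^{n-1}.
\]

Choose $x,x'\in X$ with $\theta(p(x))\in K$ and $\theta(p(x'))\in K'$. As $K$ and $K'$ are final, $e_i(x)$ forces $K$ and $e_i(x')$ forces $K'$ in coordinate $i$ of $f$. By \L o\'s's theorem, for $\mathcal U$-almost all $k$ the elements $e_i^k(x),e_i^k(x')\in F_k$ do the same for $f_k$. This contradicts the choice of $f_k$.
\end{proof}

\subsection{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\sC$ has no loop. Replacing $\sC$ by its core, we may assume that it is a core. Then its weak components are cores, and none of them maps to another. Let $\sT$ be a weak component of algebraic length~1, and fix a homomorphism $\kappa\colon\sG\to\sC$.

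\emph{Choice of a component of $\sG$.} By $\omega$-categoricity, $\sG$ has finitely many weak components up to isomorphism. Suppose that each of them mapped to a finite digraph to which $\sT$ does not map. Then $\sG$, and hence $\sC$, would map to a finite disjoint union of such digraphs. This is impossible since $\sT$ is weakly connected. So $\sG$ has a weak component $\sH$ such that $\sT$ maps to every finite digraph to which $\sH$ maps.

It follows that every homomorphism $\sH\to\sC$ takes its values in $T$. In particular, $\sT$ is a minimal finite factor of $\sH$. Since $\sT$ maps to no directed cycle of length at least~2, neither does $\sH$. So $\sH$ is linked. The least number of steps in a walk of algebraic length~$0$ between two vertices depends only on their orbit under $\Aut(\sG)$, so it is bounded on $\sH$. Thus Proposition~\ref{prop:force} applies and yields $K$ and $K'$.

\emph{The index of a polymorphism.} Let $g$ be an $n$-ary polymorphism of $\sG$, and let $f$ be the restriction of $\kappa\circ g$ to $H^n$. The digraph $\sH^n$ is weakly connected, and $f$ maps its diagonal into $T$. So $f$ is a homomorphism $\sH^n\to\sT$.

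Call a coordinate $i$ \emph{decisive} for $g$ if some element of $H$ forces $K$, and some element forces $K'$, in coordinate $i$ of $f$. By Proposition~\ref{prop:force} there is a decisive coordinate. There is only one. Indeed, if $a$ forces $K$ in coordinate $i$ and $a'$ forces $K'$ in coordinate $j\ne i$, then $f$ sends any tuple with these two entries into $K\cap K'=\emptyset$. Let $\iota(g)$ be the decisive coordinate.

If $i$ is decisive for $g$, then the same two elements show that $\pi(i)$ is decisive for $g^\pi$. Hence $\iota(g^\pi)=\pi(\iota(g))$.

Finally, let $F$ be the finite set that Proposition~\ref{prop:force} provides for the arity $n$. The coordinate $\iota(g)$ is decisive already for the restriction of $f$ to $F^n$, with forcing elements in $F$. By the argument above it is the only such coordinate. So $\iota(g)$ depends only on the restriction of $g$ to $F^n$.

Both conditions of Theorem~\ref{thm:bop} hold, and therefore $\sG$ pp-constructs every finite structure.
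\end{proof}

\end{document}
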